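\documentclass{scrartcl}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\G}{\mathscr G}
\newcommand{\T}{\mathscr T}
\newcommand{\CC}{\mathscr C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Smax}{S^{\mathrm{max}}}
\newcommand{\chimax}{\chi^{\mathrm{max}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The largest component in inhomogeneous random graphs with arbitrary edge probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} In every random graph with independent edges, a multitype branching process gives a first moment upper bound on the size of the largest component. We prove that this bound is sharp up to a factor of order $1+D$, where $D$ is the sum of the squared edge intensities, and that this factor is optimal. There is no further assumption, and the same formula holds below, at and above criticality. In the subcritical phase it reduces, up to logarithms, to the largest row sum of a resolvent. As an application we find the exponent of the largest component for all monotone self-similar kernels, up to and including the critical point. For this class we thereby decide a universality conjecture of M\"orters and Schleicher.
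\end{abstract}

\section{Introduction and main results}

Branching processes are the basic tool in the study of sparse random graphs. For the inhomogeneous random graphs of Bollob\'as, Janson and Riordan~\cite{BJR} they locate the phase transition and give the density of the giant component. When there is no giant, the size of the largest component has had to be found one model at a time, and the answers look very different. In the subcritical phase it is logarithmic for bounded kernels~\cite{BJR,Tur} and of the order of the largest degree for power-law kernels of rank one~\cite{Jan}. For kernels of preferential attachment type M\"orters and Schleicher~\cite{MS} found a power of the graph size $n$ that exceeds the largest degree, and conjectured that this phenomenon is universal. See~\cite{BBHR} for percolation on uniform attachment graphs. At criticality the order is $n^{2/3}$ for a class of $L^3$ kernels~\cite{BBBSW}, a smaller power for heavy-tailed kernels of rank one~\cite{BHL}, and $\sqrt n/\log n$ for kernels of preferential attachment type~\cite{JMM}. Without structural assumptions there are upper bounds in terms of the spectral radius~\cite{LSV} and, for percolation on a finite graph, lower bounds above the spectral threshold~\cite{CMW}, but these bounds need not match. Here we show that a single formula governs the largest component for arbitrary edge probabilities, in all phases.
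\bigskip

Let $V=\{1,\ldots,n\}$ and let $A=(a_{vw})_{v,w\in V}$ be any symmetric matrix with nonnegative entries and zero diagonal. The \emph{inhomogeneous random graph} $\G$ with intensities $A$ contains each edge $\{v,w\}$ independently with probability $1-e^{-a_{vw}}$. We write $\CC(v)$ for the vertex set of the component of $v$ and $\Smax=\max_v|\CC(v)|$.

The associated branching process $\T(v)$ starts with one particle of type $v$. A particle of type $u$ has, independently for each $w$, a Poisson number of children of type $w$ with mean $a_{uw}$. Let $|\T(v)|\le\infty$ be the total number of particles and put
$$z_\G(k)=\sum_{v\in V}\PP\big(|\CC(v)|\ge k\big),\qquad z_\T(k)=\sum_{v\in V}\PP\big(|\T(v)|\ge k\big).$$
It is standard that $|\T(v)|$ stochastically dominates $|\CC(v)|$, so that $z_\G\le z_\T$. Our first result bounds the difference in terms of
$$D=\sum_{v,w\in V}a_{vw}^2$$
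alone.

\begin{theorem}[Approximation on all scales]\label{t1}
There is an absolute constant $C$ such that, for all $n$, all $A$ and all $k\in\mathbb N$,
$$\sum_{j=1}^k\big(z_\T(j)-z_\G(j)\big)\le C\,D\,k^2 .$$
\end{theorem}

A single component with $k$ vertices contributes $k^2$ to $\sum_{j\le k}z_\G(j)$. On every scale, and however large the graph, the error of the branching process approximation is therefore no more than the weight of $O(D)$ components.

The difficulty is that the exploration of a large component meets many vertices repeatedly, so that it cannot be coupled exactly to a tree. We measure the effect of these repetitions by a quadratic function of the component. Where it is small compared with the drift of the branching process, the error is a sum over cycles in a thinned graph, which is subcritical even if $\G$ is not. The remaining components, for example giant ones, must each carry a fixed amount of cycle weight. The total cycle weight is a trace, which we bound by a multiple of $D$.
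\medskip

If $\Smax\ge k$, then at least $k$ vertices lie in components of size at least $k$. This gives the classical first moment bound
\begin{equation}\label{first}
\PP(\Smax\ge k)\le \frac{z_\G(k)}k\le\frac{z_\T(k)}k ,
\end{equation}
which is also the starting point of the upper bound in~\cite{MS}. It ceases to be informative at
$$k_*=\max\{k\in\mathbb N\colon z_\T(k)\ge k\}.$$
Our main result says that components of about this size really exist.

\begin{theorem}[Largest component]\label{t2}
There are absolute constants $c,C>0$ such that, for all $n$ and all $A$,
$$\frac{c\,k_*}{1+D}\le\EE\,\Smax\le C\,k_* .$$
Moreover, for all $0<\epsilon<1$,
$$\PP\Big(\frac{\epsilon\,k_*}{1+D}\le\Smax\le\frac{k_*}{\epsilon}\Big)\ge1-C\epsilon .$$
\end{theorem}

\begin{rem}
The dependence on $D$ is optimal. Take $r$ disjoint blocks of $N\ge4$ vertices, with $a_{vw}=2/N$ for distinct vertices in the same block and $a_{vw}=0$ otherwise. Then $D\le4r$ and $k_*$ is of order $rN$, while $\Smax\le N$. With $k=2N$ this example also attains the order of the bound in Theorem~\ref{t1}.
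\end{rem}

\begin{rem}\label{convention}
The graph $\G'$ with edge probabilities $a_{vw}\wedge1$ is the union of $\G$ and an independent graph with edge probabilities $1-(1-a_{vw})_+e^{a_{vw}}\le a_{vw}^2$. If the latter has $L$ edges, then $\EE L\le D$ and the largest component of $\G'$ has size between $\Smax$ and $(1+L)\Smax$. Changing the convention thus costs at most another factor of order $1+D$.
\end{rem}

If $a_{ij}=\frac1n\kappa(\frac in,\frac jn)$ for a kernel $\kappa$, then $D$ is a Riemann sum for $\iint\kappa^2$. It stays bounded if $\kappa$ is bounded, or nonincreasing and square integrable, and Theorem~\ref{t2} then gives the exact order of $\Smax$. For the kernel of~\cite{MS} we have $D=O(\log n)$. Whenever $D=n^{o(1)}$, the theorem determines $\Smax$ up to a factor $n^{o(1)}$.

We give three applications, in which only the branching process remains to be analysed. The first is an explicit formula for the subcritical phase.

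\begin{theorem}[Largest subcritical component]\label{t3}
Let $n\ge3$, $0<\varepsilon<1$, and suppose that the largest eigenvalue of $A$ is at most $1-\varepsilon$. Let $\chimax$ be the largest row sum of $(I-A)^{-1}$. Then, with $c,C>0$ depending only on $\varepsilon$,
$$\frac{c\,\chimax}{(1+D)\log^2n}\le\EE\,\Smax\le C\,\chimax\log^2n .$$
\end{theorem}

The row sums form the vector $\one+A\one+A^2\one+\cdots$, and $A\one$ is essentially the vector of expected degrees. For kernels of rank one the later terms decay geometrically in every coordinate, which is why the largest degree gives the answer in~\cite{Jan}. For self-similar kernels the later terms can dominate.
\medskip

Call $\kappa\colon(0,\infty)^2\to(0,\infty)$ a \emph{monotone self-similar kernel} if it is symmetric, nonincreasing in each variable, and $\kappa(sx,sy)=\kappa(x,y)/s$ for all $s>0$. Put
$$\psi(t)=\int_0^\infty\kappa(1,y)\,y^{-t}\,dy ,$$
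assume that $\psi(\frac12)<\infty$, and let $\beta_c=1/\psi(\frac12)$. This is the inverse norm of the integral operator with kernel $\kappa$, and hence the critical value in the sense of~\cite{BJR}.

\begin{theorem}[Self-similar kernels]\label{t4}
Let $\kappa$ be a monotone self-similar kernel and $0<\beta\le\beta_c$. The size $\Smax_n$ of the largest component in the graph with edge probabilities $\frac\beta n\kappa(\frac in,\frac jn)$ satisfies
$$\lim_{n\to\infty}\frac{\log\Smax_n}{\log n}=\rho(\beta):=\min\big\{t\in(0,\tfrac12]\colon\beta\psi(t)\le1\big\}$$
in probability. Moreover, $\rho(\beta)\to\rho(\beta_c)=\frac12$ as $\beta\uparrow\beta_c$.
\end{theorem}

\begin{rem}
For $\kappa(x,y)=(x\wedge y)^{-\gamma}(x\vee y)^{\gamma-1}$ and $\beta<\beta_c$ this is the main theorem of~\cite{MS}. The conjecture in that paper is that, for preferential attachment graphs in general, $\rho(\beta)$ tends to $\frac12$ at $\beta_c$ and strictly exceeds the exponent of the largest degree. By Theorem~\ref{t4} the first part holds for all monotone self-similar kernels.

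For the second part let $\gamma=\inf\{t>0\colon\psi(t)<\infty\}$. All expected degrees are at most $\beta\psi(t)n^t$ for $t>\gamma$, so the largest degree is at most $n^{\gamma+o(1)}$. We have $\rho(\beta)>\gamma$ for all $\beta$ if and only if $\psi(\gamma)=\infty$. This condition can fail. For $0<\gamma<\frac12$ the kernel
$$(x\wedge y)^{-\gamma}(x\vee y)^{\gamma-1}\big(\tfrac2\gamma+|\log\tfrac xy|\big)^{-2}$$
is monotone self-similar with $\psi(\gamma)<\infty$. Its largest degree and its largest component are both $n^{\gamma+o(1)}$ for $\beta\le1/\psi(\gamma)$, and the exponents separate only beyond this value.
\end{rem}

The last application illustrates that Theorem~\ref{t2} needs neither a spectral gap nor irreducibility near the critical point. The threshold in this setting was found in~\cite{BBCR}, and upper bounds of this kind appear in~\cite{LSV}.

\begin{theorem}[Dense graphs]\label{t5}
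Take any graph on $n$ vertices whose adjacency matrix has largest eigenvalue $\Lambda\ge\delta n$. Retain its edges independently with probability $p=(1+\varepsilon)/\Lambda\le1$, where $0\le\varepsilon\le1$. The expected size of the largest component is of order $n^{2/3}+\varepsilon n$, with constants depending only on $\delta>0$.
\end{theorem}

Our results concern orders of magnitude and graphs with independent edges. For special models finer statements are known, such as the limit laws in~\cite{BBBSW,BBHR,BHL} and the exact order in~\cite{JMM}, where Theorem~\ref{t2} loses a logarithm.

Several ingredients of the proof have a history. Laplace transforms of component sizes are the magnetisation of~\cite{AB}. The exploration martingale of Section~\ref{s22} is in the spirit of~\cite{AKN}. The step from Theorem~\ref{t1} to Theorem~\ref{t2} uses a tightness theorem of Hutchcroft~\cite{Hut}. The quantity $D$ is known to control mean-field approximations of free energies~\cite{BM} and of Markov dynamics on bounded time intervals~\cite{KR}.
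\medskip

Section~2 contains the proof of Theorem~\ref{t1}, which is the core of the paper. We deduce Theorem~\ref{t2} in Section~3 and treat the applications in Sections~4 to~6. Products, functions and inequalities of vectors are understood coordinatewise. We write $\one_U$ for the indicator vector of $U\subset V$, $\|\cdot\|$ for the Euclidean norm, and $\preceq$ for the order of quadratic forms.

\section{Proof of Theorem~\ref{t1}}

Fix $h>0$ and define vectors $m$ and $f$ by
$$m_v=1-\EE\,e^{-h|\T(v)|}\in(0,1),\qquad f_v=-\log(1-m_v).$$
Conditioning on the first generation gives
\begin{equation}\label{fp}
f=h\one+Am .
\end{equation}
From $m=1-e^{-f}$ we get the elementary bounds
\begin{equation}\label{elem}
m\le f,\qquad f/m\le1+f,\qquad f/m\le e^{f/2}.
\end{equation}
For $U\subset V$ let
$$X(U)=\sum_{u,w\in U}a_{uw}m_w,\qquad Y(U)=\sum_{u\in U}m_uf_u .$$
We call $U$ \emph{saturated} if $X(U)>1+\frac1{16}Y(U)$, and \emph{unsaturated} otherwise. The two kinds of components are handled by the following propositions, in which the sums run over components $\CC$ of $\G$.

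\begin{proposition}\label{p1}
$\displaystyle\EE\sum_{\CC\text{ unsaturated}}h|\CC|\,e^{-h|\CC|}\,X(\CC)\le24\,D$.
\end{proposition}

\begin{proposition}\label{p2}
$\displaystyle\EE\sum_{\CC\text{ saturated}}h|\CC|\,e^{-h|\CC|}\le12\cdot240^2\,D$.
\end{proposition}

Their proofs are in Sections~\ref{s21} and~\ref{s22}. We first establish two lemmas and show how the theorem follows. For $q\in(0,1]^V$ let $\G^q$ be the subgraph of $\G$ obtained by keeping each vertex $v$ independently with probability $q_v$. Define
\begin{equation}\label{W}
W_q(U)=\Big(\prod_{u\in U}q_u\Big)\exp\Big(\sum_{u\in U}\big(A(\one-q)\big)_u-\sum_{u,w\in U}a_{uw}(1-q_w)\Big).
\end{equation}

\begin{lemma}\label{thin}
For every nonempty $U\subset V$,
$$W_q(U)\,\PP(U\text{ is a component of }\G)\le\PP(U\text{ is a component of }\G^q).$$
\end{lemma}

\begin{proof}
Let $y=A\one_U$ and let $p_U$ be the probability that $U$ induces a connected subgraph of $\G$. The probability on the left is $p_U\prod_{w\notin U}e^{-y_w}$. By convexity of the exponential function, the one on the right is
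$$p_U\prod_{u\in U}q_u\prod_{w\notin U}\big(1-q_w+q_we^{-y_w}\big)\ge p_U\prod_{u\in U}q_u\prod_{w\notin U}e^{-q_wy_w}.$$
The claim follows because the exponent in \eqref{W} equals $\sum_{w\notin U}(1-q_w)y_w$.
\end{proof}

The second lemma is the only place where $D$ enters.

\begin{lemma}\label{spec}
Suppose that $q\in(0,1]^V$ satisfies $qf/m\le1-m/6$, and let $B_{uw}=\sqrt{q_uq_w}\,a_{uw}$. Then $B$ has spectral radius less than one, so that $R=(I-B)^{-1}=\sum_{\ell\ge0}B^\ell$ has nonnegative entries. The matrix $\Gamma=BRB$ satisfies
$$BR=B+\Gamma,\qquad 0\preceq B^2\preceq2\Gamma,\qquad\sum_{v\in V}m_v\Gamma_{vv}\le6D .$$
\end{lemma}

\begin{proof}
For $x\in\mathbb R^V$ we have $2x_ux_w\le x_u^2m_w/m_u+x_w^2m_u/m_w$. By symmetry of $A$ and \eqref{fp},
$$\langle x,Ax\rangle\le\sum_ux_u^2\,\frac{(Am)_u}{m_u}\le\sum_ux_u^2\,\frac{f_u}{m_u}.$$
Replacing $x$ by $\sqrt q\,x$ gives $I-B\succeq M/6$, where $M=\operatorname{diag}(m)$. Hence the largest eigenvalue of $B$ is less than one. By the Perron--Frobenius theorem all eigenvalues $\lambda$ of $B$ lie in $(-1,1)$. The first two assertions about $\Gamma$ follow from $\frac\lambda{1-\lambda}=\lambda+\frac{\lambda^2}{1-\lambda}$ and $\frac{\lambda^2}{1-\lambda}\ge\frac{\lambda^2}2$. Finally, $R^{1/2}MR^{1/2}\preceq6I$ and $R^{1/2}$ commutes with $B$, so that
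\[\tr(M\Gamma)=\tr\big(R^{1/2}MR^{1/2}B^2\big)\le6\tr(B^2)\le6D.\qedhere\]
\end{proof}

We can now derive Theorem~\ref{t1} from the propositions. For $q=\one-m=e^{-f}$, equation \eqref{fp} gives $W_q(U)=e^{-h|U|-X(U)}$. Summing Lemma~\ref{thin} over all sets $U$ containing $v$ yields
$$\EE\,e^{-h|\CC(v)|-X(\CC(v))}\le\PP(v\in\G^q)=\EE\,e^{-h|\T(v)|}.$$
Therefore, using $1-e^{-X}\le X\wedge1$ and Propositions~\ref{p1} and~\ref{p2},
\begin{equation}\label{laplace}
h\sum_{v\in V}\Big(\EE\,e^{-h|\CC(v)|}-\EE\,e^{-h|\T(v)|}\Big)\le\EE\sum_{\CC}h|\CC|\,e^{-h|\CC|}\big(1-e^{-X(\CC)}\big)\le10^6D .
\end{equation}
The left-hand side equals
$$h\sum_{j=1}^\infty\big(e^{-h(j-1)}-e^{-hj}\big)\big(z_\T(j)-z_\G(j)\big),$$
and all its terms are nonnegative. For $h=1/k$ and $j\le k$ we have $e^{-h(j-1)}-e^{-hj}\ge1/(ek)$. This proves Theorem~\ref{t1} with $C=10^6e$.

\subsection{Proof of Proposition~\ref{p1}}\label{s21}

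We delete somewhat fewer vertices than above, which gains a factor $e^{Y/16}$ in the weight $W_q$. Let
$$q=\exp\big(-\tfrac34f+\tfrac1{16}mf\big).$$
Clearly $q\ge e^{-f}=1-m$. Expanding in powers of $m$, we also have
$$\tfrac34f+\log\big(1-\tfrac34m\big)=\sum_{j\ge2}\Big(\tfrac34-\big(\tfrac34\big)^j\Big)\frac{m^j}j\ge\frac3{32}\sum_{j\ge2}\frac{m^j}{j-1}=\frac3{32}\,mf ,$$
so that $q\le1-\frac34m$. By \eqref{elem},
$$qf/m\le e^{-3f/16}=(1-m)^{3/16}\le1-m/6,$$
and hence Lemma~\ref{spec} applies to $q$.

Inserting $\frac34m\le1-q\le m$ and \eqref{fp} into \eqref{W} gives
$$\log W_q(U)\ge-\tfrac34h|U|+\tfrac1{16}Y(U)-X(U).$$
If $U$ is unsaturated, this is at least $-\frac34h|U|-1$. As $xe^{-x/4}\le4/e$, we then have $h|U|e^{-h|U|}\le4W_q(U)$. By Lemma~\ref{thin}, the expectation in Proposition~\ref{p1} is at most
$$4\sum_UX(U)\,\PP(U\text{ is a component of }\G^q)=4\sum_{u\ne w}a_{uw}m_w\,\PP(u\text{ and }w\text{ are connected in }\G^q).$$
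A self-avoiding path $u=v_0,\ldots,v_\ell=w$ is present in $\G^q$ with probability at most $\sqrt{q_uq_w}\prod_{i=1}^\ell B_{v_{i-1}v_i}$. The last probability in the display is therefore at most $\sqrt{q_uq_w}\,R_{uw}$. Since $B$ has zero diagonal, we obtain the upper bound
$$4\sum_wm_w(BR)_{ww}=4\sum_wm_w\Gamma_{ww}\le24D ,$$
as claimed.

\subsection{Proof of Proposition~\ref{p2}}\label{s22}

In this section we take $q=1/(1+2f)$. By \eqref{elem},
$$\frac{qf}m\le1-\frac f{1+2f}\le1-\frac m3\qquad\text{and}\qquad1-q\le\frac{2f}{1+f}\le2m .$$
Let $B$, $R$ and $\Gamma$ be the matrices of Lemma~\ref{spec} for this $q$, and write
$$\|x\|_\Gamma=\langle x,\Gamma x\rangle^{1/2},\qquad s(U)=\sum_{w\in U}\Gamma_{ww},\qquad\eta=\tfrac1{240}.$$
We think of $s(U)$ as the cycle weight of $U$. The first step is deterministic. It shows that a set of small cycle weight is unsaturated, provided that $\one_U\le A\one_U$ up to an error which is small in the seminorm $\|\cdot\|_\Gamma$.

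\begin{lemma}\label{det}
Let $U\subset V$ and $N\in\mathbb R^V$ satisfy $\one_U\le N+A\one_U$ and $s(U)+\|\sqrt q\,N\|_\Gamma^2\le\eta^2$. Then $U$ is unsaturated.
\end{lemma}

\begin{proof}
Put $x=\one_U/\sqrt q$, $g=mx$ and $z=\sqrt q\,N$. Multiplying the first hypothesis by $\sqrt q$ gives $qx\le z+Bx$. Adding $(1-q)x\le2g$, we get $(I-B)x\le2g+z$. The entries of $R$, $B$ and $g$ are nonnegative, so $x\le R(2g+z)$ and
$$X(U)=\langle g,Bx\rangle\le\langle g,BR(2g+z)\rangle .$$
The vector $g$ is supported on $U$, and the restriction of $\Gamma$ to $U$ is positive semidefinite with trace $s(U)$. Hence $\|g\|_\Gamma\le\eta\|g\|$. By Lemma~\ref{spec} and the Cauchy--Schwarz inequality, every $y\in\mathbb R^V$ satisfies
$$\langle g,BRy\rangle=\langle g,By\rangle+\langle g,\Gamma y\rangle\le\big(\sqrt2+\eta\big)\|g\|\,\|y\|_\Gamma\le2\|g\|\,\|y\|_\Gamma .$$
Taking $y=2g+z$ gives
$$X(U)\le2\|g\|\big(2\eta\|g\|+\eta\big)\le5\eta\|g\|^2+\eta .$$
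Finally $\|g\|^2=\sum_{u\in U}m_u^2(1+2f_u)\le3Y(U)$, so that $X(U)\le\frac1{16}Y(U)+\eta$.
\end{proof}

The second step produces the vector $N$ from the exploration of a component. Fix $v\in V$ and let $\PP_v^*$ be the law of $\G$ reweighted by the density $e^{-h|\CC(v)|}/\EE\,e^{-h|\CC(v)|}$, with expectation $\EE_v^*$.

\begin{lemma}\label{noise}
There is a random vector $N$ with $\one_{\CC(v)}\le N+A\one_{\CC(v)}$ and
$$\EE_v^*\|\sqrt q\,N\|_\Gamma^2\le\EE_v^*\,s(\CC(v)).$$
\end{lemma}

\begin{proof}
Initially only $v$ is discovered. As long as there is an untested pair consisting of a discovered vertex $u$ and an undiscovered vertex $w$, test the first such pair in some fixed order, and declare $w$ discovered if the pair is an edge. At the end the discovered set is $\CC(v)$.

Let $(u_t,w_t)$ be the pair tested in step $t$, let $J_t$ be the indicator that it is an edge, and let $\pi_t$ be the conditional expectation of $J_t$ under $\PP_v^*$ given the earlier steps. Under $\PP$ the untested pairs are conditionally independent, and adding an edge cannot increase $e^{-h|\CC(v)|}$. The reweighting can therefore only lower the conditional probability of the tested edge, so that
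$$\pi_t\le1-e^{-a_{u_tw_t}}\le a_{u_tw_t}.$$
Put $N_v=1$ and, for $w\ne v$,
$$N_w=\sum_{t\colon w_t=w}(J_t-\pi_t).$$
For $w\neq v$ the sum $\sum_{t\colon w_t=w}J_t$ is the indicator of $w\in\CC(v)$. No pair is tested twice, so $\sum_{t\colon w_t=w}\pi_t\le\sum_{u\in\CC(v)}a_{uw}$. This gives the asserted inequality in coordinate $w$, and in coordinate $v$ it is trivial.

Under $\PP_v^*$ the variables $J_t-\pi_t$ are martingale differences, and $w_t$ is determined by the earlier steps. Hence the $N_w$ with $w\ne v$ are centred and pairwise orthogonal, and
$$\EE_v^*N_w^2=\EE_v^*\sum_{t\colon w_t=w}\pi_t(1-\pi_t)\le\PP_v^*(w\in\CC(v)).$$
They are also orthogonal to the constant $N_v$, which satisfies the same bound. Thus
\[\EE_v^*\|\sqrt q\,N\|_\Gamma^2=\sum_wq_w\Gamma_{ww}\,\EE_v^*N_w^2\le\EE_v^*\,s(\CC(v)).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p2}]
Lemmas~\ref{det} and~\ref{noise} and Markov's inequality give
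$$\PP_v^*\big(\CC(v)\text{ is saturated}\big)\le2\eta^{-2}\,\EE_v^*\,s(\CC(v)).$$
Multiply by $h\,\EE\,e^{-h|\CC(v)|}$ and sum over $v$ to obtain
$$\EE\sum_{\CC\text{ saturated}}h|\CC|e^{-h|\CC|}\le2\eta^{-2}\,\EE\sum_\CC h|\CC|e^{-h|\CC|}s(\CC)=2\eta^{-2}\sum_w\Gamma_{ww}\,\EE\big[h|\CC(w)|e^{-h|\CC(w)|}\big].$$
Since $xe^{-x}\le1-e^{-x}$ and $|\T(w)|$ dominates $|\CC(w)|$, the last expectation is at most $m_w$. By Lemma~\ref{spec} the right-hand side is at most $12\eta^{-2}D$.
\end{proof}

\section{Proof of Theorem~\ref{t2}}

Let $K=\min\{k\in\mathbb N\colon\PP(\Smax\ge k)\le1/e\}$ and note that $K\ge2$. Hutchcroft's universal tightness theorem~\cite[Theorem~2.2]{Hut} holds for independent bond percolation on any weighted graph. It states that, for $\alpha\ge1$ and $0<\epsilon\le1$,
\begin{equation}\label{tight}
\PP(\Smax\ge\alpha K)\le e^{-\alpha/9},\qquad\PP(\Smax<\epsilon K)\le27\epsilon .
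\end{equation}
In particular $\EE\,\Smax$ lies between two absolute positive multiples of $K$. Both parts of Theorem~\ref{t2} follow from \eqref{tight} and the next proposition.

\begin{proposition}\label{p3}
We have $K\le6k_*$ and $k_*\le C(1+D)K$ for an absolute constant $C$.
\end{proposition}

\begin{proof}
For $k=3(k_*+1)$ we have $z_\T(k)\le z_\T(k_*+1)<k_*+1$. By \eqref{first}, $\PP(\Smax\ge k)<\frac13$, and so $K\le3(k_*+1)\le6k_*$.

For the second bound let $L_j$ be the number of components with at least $j$ vertices, where $j\ge K$. If $L_j\ge r$, then the increasing event $\{\Smax\ge j\}$ occurs on $r$ disjoint sets of edges. The van den Berg--Kesten inequality~\cite{BK} gives $\PP(L_j\ge r)\le\PP(\Smax\ge j)^r$, and therefore $\EE L_j\le2\,\PP(\Smax\ge j)$. By \eqref{tight},
$$z_\G(K)=K\,\EE L_K+\sum_{j>K}\EE L_j\le K+2\sum_{j>K}e^{-j/(9K)}\le19K .$$
Both $z_\G$ and $z_\T$ are nonincreasing, so Theorem~\ref{t1} with $k=2K$ gives
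$$K\big(z_\T(2K)-z_\G(K)\big)\le\sum_{j=K+1}^{2K}\big(z_\T(j)-z_\G(j)\big)\le4CDK^2 .$$
Hence $z_\T(2K)\le(19+4CD)K$. Now either $k_*<2K$, or $k_*\le z_\T(k_*)\le z_\T(2K)$. In both cases the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{t3}}

In this section constants depend only on $\varepsilon$. By Theorem~\ref{t2} it is enough to prove the following statement about the branching process.

\begin{proposition}\label{p4}
Under the assumptions of Theorem~\ref{t3},
$$c\,\chimax/\log^2n\le k_*\le C\,\chimax\log^2n .$$
\end{proposition}

Let $\theta=\varepsilon/(2\log n)$ and consider the vectors
$$\chi=\sum_{\ell\ge0}A^\ell\one,\qquad\chi^\pm=\sum_{\ell\ge0}(1\pm\theta)^\ell A^\ell\one .$$
Then $\chi_v=\EE|\T(v)|\ge1$ and $\chimax=\max_v\chi_v$. Weighted walk counts of this kind are also used for a subcritical upper bound in~\cite{CMW}.

\begin{lemma}\label{pm}
We have $c\chi\le\chi^-\le\chi^+\le C\chi$.
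\end{lemma}

\begin{proof}
Each entry of $A^\ell\one$ is at most $(1-\varepsilon)^\ell\sqrt n$, and $(1+\theta)(1-\varepsilon)\le1-\varepsilon/2$. In each of the three series, the terms with $\ell>\ell_0=\lceil\frac2\varepsilon\log(4\sqrt n/\varepsilon)\rceil$ therefore add up to at most $\frac12$ in every coordinate. Thus $\chi^+\le(1+\theta)^{\ell_0}\chi+\frac12$ and $\chi^-\ge(1-\theta)^{\ell_0}(\chi-\frac12)$. It remains to note that $\theta\ell_0\le C$ and $\theta\le\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p4}]
For the upper bound let $h=\theta/\max_v\chi_v^+$ and $u=h\chi^+\le\theta$. Then
$$h\one+A(e^u-1)\le h\one+(1+\theta)Au=u .$$
Induction over the number of generations and monotone convergence give $\EE\,e^{h|\T(v)|}\le e^{u_v}\le e$. Hence $1\le z_\T(k_*)\le ne^{1-hk_*}$, and $k_*\le(1+\log n)/h\le C\chimax\log^2n$.

For the lower bound take a vector $b\ge0$ with $(I-A)^{-1}b\le\theta$. Let $b(\T(w))$ be the sum of $b$ over the types of all particles in $\T(w)$, and let $x_w=1-\EE\,e^{-b(\T(w))}$. As in \eqref{fp} we have $x=1-e^{-b-Ax}\le b+Ax$. Hence $b+Ax\le(I-A)^{-1}b\le\theta$, which in turn implies $x\ge(1-\theta)(b+Ax)$. Iterating gives
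\begin{equation}\label{lin}
x\ge(1-\theta)\sum_{\ell\ge0}(1-\theta)^\ell A^\ell b .
\end{equation}
Let $v$ be a vertex with $\chi_v=\chimax$. We use \eqref{lin} and Lemma~\ref{pm} twice.

First take $b=(\theta/\chimax)\one$. Then, for some $c_1>0$ and all real $k>0$,
$$2c_1\theta\le x_v\le\PP(|\T(v)|\ge k)+\theta k/\chimax,$$
and so $\PP(|\T(v)|\ge c_1\chimax)\ge c_1\theta$.

Next take $b=\varepsilon\theta\one_{\{v\}}$, which is admissible because the entries of $(I-A)^{-1}$ are at most $1/\varepsilon$. By symmetry of $A$,
$$\sum_w\PP\big(\T(w)\text{ contains a particle of type }v\big)\ge\sum_wx_w\ge(1-\theta)\varepsilon\theta\chi_v^-\ge c\,\theta\chimax .$$
Given that such a particle exists, the first one in breadth-first order starts a fresh copy of $\T(v)$. Hence $z_\T(k)\ge c\,\theta^2\chimax$ for all $k\le c_1\chimax$. Together with $k_*\ge1$ this gives $k_*\ge c'\theta^2\chimax$.
\end{proof}

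\section{Proof of Theorem~\ref{t4}}

We begin with the function $\psi$. The substitution $y\mapsto1/y$ shows that $\psi(t)=\psi(1-t)$, and so
$$\psi(t)=\int_0^\infty\kappa(1,y)\,y^{-1/2}\cosh\big((\tfrac12-t)\log y\big)\,dy .$$
Thus $\psi$ is nonincreasing on $(0,\frac12]$, right-continuous on $(0,\frac12)$, and $\psi(t)>\psi(\frac12)$ for $t<\frac12$. For $y\ge x$ we have $\kappa(x,y)\ge\kappa(y,y)=\kappa(1,1)/y$, whence $\psi(t)\ge\kappa(1,1)/t$. It follows that $\rho(\beta)$ is well defined and that $\rho(\beta)\to\rho(\beta_c)=\frac12$ as $\beta\uparrow\beta_c$.

Let $a_{ij}=\frac\beta n\kappa(\frac in,\frac jn)=\beta\kappa(i,j)$ for $i\ne j$. Monotonicity gives $\psi(\frac12)\ge2\sqrt y\,\kappa(1,y)$ for all $y>0$. Hence $a_{ij}\le1/(2\sqrt{ij})$ and $D\le(1+\log n)^2$. By Theorem~\ref{t2} and Remark~\ref{convention} it suffices to show that $k_*=n^{\rho+o(1)}$, where $\rho=\rho(\beta)$.

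Using monotonicity again we get, for $t>0$ and $i\le n$,
\begin{equation}\label{super}
\sum_{j=1}^na_{ij}\,j^{-t}\le\beta\int_0^n\kappa(i,y)\,y^{-t}\,dy\le\beta\psi(t)\,i^{-t}-\frac{\beta\kappa(1,1)}t\,n^{-t}.
\end{equation}
With $t=\frac12$ this shows that the largest eigenvalue of $A$ is at most $\beta/\beta_c$. As before let $\chi=\sum_\ell A^\ell\one$. Constants may now depend on everything except $n$.

\begin{lemma}\label{chi}
\begin{itemize}
\item[(i)] For $\beta\le\beta_c$ we have $\chi_i\le C(n/i)^\rho$ for all $i\le n$, with $C$ independent of $i$.
\item[(ii)] For $\beta<\beta_c$ and $0<t<\rho$ we have $\chimax\ge c\,n^t$ for all large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{super} the vector $y=(i^{-\rho})_{i\le n}$ satisfies $y\ge cn^{-\rho}\one+Ay$. Iterating this gives $y\ge cn^{-\rho}\chi$, which is (i).

For (ii) note that $\beta\psi(t)>1$, and choose $L>1$ with $\beta\int_{1/L}^L\kappa(1,y)y^{-t}dy>1$. By convergence of Riemann sums there is $i_0\in\mathbb N$, independent of $n$, such that
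$$\sum_{i/L\le j\le Li}a_{ij}\,j^{-t}\ge i^{-t}\qquad\text{for }i_0\le i\le n/L .$$
Let $g(i)=i^{-t}-i_0^{1/2-t}\,i^{-1/2}$, which is positive exactly for $i>i_0$. The last display and \eqref{super} with exponent $\frac12$ show that its positive part $g_+$ satisfies
$$(Ag_+)_i\ge\sum_{i/L\le j\le Li}a_{ij}\,g(j)\ge g(i)\qquad\text{for }i_0\le i\le n/L .$$
For $i<i_0$ we have $g_+(i)=0$, and for $i>n/L$ we have $g_+(i)\le(L/n)^t$. Altogether $(I-A)g_+\le(L/n)^t\one$, and hence $g_+\le(L/n)^t\chi$. Evaluating at $i=2i_0$ proves (ii).
\end{proof}

For $\beta<\beta_c$, Lemma~\ref{chi} and Proposition~\ref{p4} give $k_*=n^{\rho+o(1)}$. For $\beta=\beta_c$, the bound $k_*\ge n^{1/2-o(1)}$ follows because $k_*$ is nondecreasing in $\beta$. Conversely, by Lemma~\ref{chi}(i),
$$k_*^2\le k_*z_\T(k_*)\le\sum_{i=1}^n\chi_i\le C\sum_{i=1}^n(n/i)^{1/2}\le2Cn .$$
This proves Theorem~\ref{t4}.

\section{Proof of Theorem~\ref{t5}}

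Let $A$ be $p$ times the adjacency matrix. Its largest eigenvalue is $1+\varepsilon$, and $D\le4/\delta^2$. By Theorem~\ref{t2} and Remark~\ref{convention} it suffices to show that $k_*$ is of order $n^{2/3}+\varepsilon n$. Let $m$ be as in Section~2 and write $\Sigma(h)=\sum_vm_v$.

Take the scalar product of \eqref{fp} with $m$. As $f\ge m+m^2/2$, this gives
$$\tfrac12\sum_vm_v^3\le h\sum_vm_v+\varepsilon\sum_vm_v^2 .$$
By H\"older's inequality $\mu=(\frac1n\sum_vm_v^3)^{1/3}$ satisfies $\mu^2\le2h+2\varepsilon\mu$, and therefore
\begin{equation}\label{magup}
\Sigma(h)\le n\mu\le n\big(2\varepsilon+\sqrt{2h}\big).
\end{equation}
Since $k_*\le z_\T(k_*)\le2\Sigma(1/k_*)$, we obtain $k_*\le C(\varepsilon n+n^{2/3})$.

For the lower bound, the iterates of the monotone map $x\mapsto1-e^{-h-Ax}$ started from $\one$ decrease to $m$. For $h=0$ they decrease to the vector of survival probabilities. Every $x\in[0,1]^V$ with $x\le1-e^{-h-Ax}$ is thus a lower bound for this limit. Let $\varphi\ge0$ be a leading eigenvector with largest entry one. The eigenvalue equation at this entry gives $\sum_v\varphi_v\ge\Lambda\ge\delta n$.

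For $h=0$ the vector $x=\varepsilon\varphi/2$ qualifies, because $1-e^{-(1+\varepsilon)x}\ge(1+\varepsilon)x-2x^2\ge x$. Hence $z_\T(k)\ge\varepsilon\delta n/2$ for all $k$, and $k_*\ge c\varepsilon n$.

To prove $k_*\ge cn^{2/3}$ we may assume $\varepsilon=0$, by monotonicity. For $h\le\frac14$ the vector $x=\sqrt h\,\varphi$ qualifies, because $-\log(1-x)\le x+x^2\le Ax+h$. So $\Sigma(h)\ge\delta n\sqrt h$. Now use $1-e^{-hy}\le\one_{\{y\ge k\}}+2hk(1-e^{-y/k})$ and \eqref{magup} to get
$$z_\T(k)\ge\Sigma(h)-2hk\,\Sigma(1/k)\ge\delta n\sqrt h-2hn\sqrt{2k}.$$
The choice $h=\delta^2/(32k)$ gives $z_\T(k)\ge\delta^2n/(12\sqrt k)$ for all $k\in\mathbb N$, and hence $k_*\ge cn^{2/3}$.

\begin{thebibliography}{BBCR10}

\bibitem[AB87]{AB}
Michael Aizenman and David J. Barsky.
\newblock Sharpness of the phase transition in percolation models.
\newblock {\em Comm. Math. Phys.}, 108:489--526, 1987.

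\bibitem[AKN87]{AKN}
Michael Aizenman, Harry Kesten, and Charles M. Newman.
\newblock Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation.
\newblock {\em Comm. Math. Phys.}, 111:505--531, 1987.

\bibitem[BBB$^+$23]{BBBSW}
Jnaneshwar Baslingker, Shankar Bhamidi, Nicolas Broutin, Sanchayan Sen, and Xuan Wang.
\newblock Scaling limits and universality: Critical percolation on weighted graphs converging to an $L^3$ graphon.
\newblock arXiv:2303.10082, 2023.

\bibitem[BBCR10]{BBCR}
B\'ela Bollob\'as, Christian Borgs, Jennifer Chayes, and Oliver Riordan.
\newblock Percolation on dense graph sequences.
\newblock {\em Ann. Probab.}, 38:150--183, 2010.

\bibitem[BBHR25]{BBHR}
Sayan Banerjee, Shankar Bhamidi, Remco van der Hofstad, and Rounak Ray.
\newblock Non-equilibrium coagulation processes and subcritical percolation on evolving networks.
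\newblock arXiv:2512.15561, 2025.

\bibitem[BHL12]{BHL}
Shankar Bhamidi, Remco van der Hofstad, and Johan S.~H. van Leeuwaarden.
\newblock Novel scaling limits for critical inhomogeneous random graphs.
\newblock {\em Ann. Probab.}, 40:2299--2361, 2012.

\bibitem[BJR07]{BJR}
B\'ela Bollob\'as, Svante Janson, and Oliver Riordan.
\newblock The phase transition in inhomogeneous random graphs.
\newblock {\em Random Struct. Algorithms}, 31:3--122, 2007.

\bibitem[BK85]{BK}
Jacob van den Berg and Harry Kesten.
\newblock Inequalities with applications to percolation and reliability.
\newblock {\em J. Appl. Probab.}, 22:556--569, 1985.

\bibitem[BM17]{BM}
Anirban Basak and Sumit Mukherjee.
\newblock Universality of the mean-field for the Potts model.
\newblock {\em Probab. Theory Relat. Fields}, 168:557--600, 2017.

\bibitem[CMW26]{CMW}
Micha Christoph, Patryk Morawski, and Yuval Wigderson.
\newblock The critical probability for percolation on finite graphs.
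\newblock arXiv:2608.19145, 2026.

\bibitem[Hut21]{Hut}
Tom Hutchcroft.
\newblock Power-law bounds for critical long-range percolation below the upper-critical dimension.
\newblock {\em Probab. Theory Relat. Fields}, 181:533--570, 2021.

\bibitem[Jan08]{Jan}
Svante Janson.
\newblock The largest component in a subcritical random graph with a power law degree distribution.
\newblock {\em Ann. Appl. Probab.}, 18:1651--1668, 2008.

\bibitem[JMM25]{JMM}
Joost Jorritsma, Pascal Maillard, and Peter M\"orters.
\newblock The critical percolation window in growing random graphs.
\newblock arXiv:2512.18937, 2025.

\bibitem[KR24]{KR}
D\'aniel Keliger and Bal\'azs R\'ath.
\newblock Concentration and mean field approximation results for Markov processes on large networks.
\newblock arXiv:2408.16908, 2024.

\bibitem[LSV16]{LSV}
R\'emi Lemonnier, Kevin Scaman, and Nicolas Vayatis.
\newblock Spectral bounds in random graphs applied to spreading phenomena and percolation.
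\newblock arXiv:1603.07970, 2016.

\bibitem[MS25]{MS}
Peter M\"orters and Nick Schleicher.
\newblock The largest subcritical component in inhomogeneous random graphs of preferential attachment type.
\newblock arXiv:2503.05469, 2025.

\bibitem[Tur08]{Tur}
Tatyana S. Turova.
\newblock Asymptotics for the size of the largest component scaled to ``$\log n$'' in inhomogeneous random graphs.
\newblock arXiv:0812.3007, 2008.

\end{thebibliography}

\end{document}
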